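\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Differential forms and deformations of Artin-Schreier-Witt covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dang proved that a branch point of a $\Z/p$-cover in characteristic $p$ splits, in a smooth family over $k[[t]]$, into points of given conductors exactly when a suitable Hurwitz tree exists. We solve this deformation problem for $\Z/p^n$-covers, for all $p$ and $n$. The criterion consists of $n$ explicit equalities of ideals and allows one to prescribe the branch points. A refinement prescribes the special fiber as well. We then show that Hurwitz trees predict the possible conductors only for $\Z/p$ and $\Z/4$, and that deformations extend in cyclic towers without new branch points. Finally, we find the connected components of the moduli space of Artin-Schreier curves in every genus, and prove a connectedness theorem for $\Z/p^n$-covers.
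\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The letter $R$ denotes the ring of integers in a finite extension of $k((t))$, so $R$ is again a power series ring over $k$. An \emph{Artin-Schreier-Witt cover} is a $\Z/p^n$-cover of the projective line. Its \emph{$i$-th conductor} at a point is the conductor of its $\Z/p^i$-quotient there. This is the highest upper ramification jump plus one, or zero if that quotient is unramified.

In a smooth family over $R$, one branch point can split into several points $b_1,\dots,b_r$. If $h_{j,i}$ is the $i$-th conductor at $b_j$, the matrix $H=(h_{j,i})$ is the \emph{type} of the deformation. Any matrix satisfying the evident numerical constraints is called a type (Definition \ref{deftype}), and the problem is to decide which types \emph{occur}. For $n=1$, Dang answered this by adapting Henrio's Hurwitz trees \cite{Hen} to equal characteristic.

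\begin{theorem}[{\cite[Theorem 1.2]{DanH}}]\label{thmdang}
For $n=1$ and $r\ge2$, a type occurs if and only if there is a Hurwitz tree of that type.
\end{theorem}

Less was known for $n\ge 2$. Pop constructed certain deformations in his proof of the Oort conjecture \cite{Pop}. Dang attached Hurwitz trees to $\Z/p^n$-deformations, which gives a necessary condition, and proved that a deformation of a quotient extends to the whole cover \cite{DanT}. Dang and Hippold applied these results to the moduli space of $\Z/p^n$-covers \cite{DH}. Our main result is a necessary and sufficient condition for every $n$.

\begin{theorem}\label{thmmain}
Let $H=(h_{j,i})$ be an $r\times n$ type, and let $b_1,\dots,b_r$ be distinct elements of the maximal ideal of $R$. Write
\[
Q_i=\prod_{j=1}^r(x-b_j)^{h_{j,i}},\qquad Q_i^{p-1}=\sum_{l=0}^{p-1}q_{i,l}\,x^l\quad\text{with } q_{i,l}\in R[x^p].
\]
Put $s_1=0$ and $s_i=(Q_i/Q_{i-1})^p$ for $i\ge2$. Then there is a deformation of type $H$ with branch points $b_1,\dots,b_r$, over a finite extension of $R$, if and only if
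\begin{equation}\label{eqideals}
(q_{i,0},\dots,q_{i,p-2},\,q_{i,p-1})=(q_{i,0},\dots,q_{i,p-2},\,s_i)
\end{equation}
as ideals of $R[x^p]$, for $i=1,\dots,n$.
\end{theorem}

Even for $n=1$ this refines Theorem \ref{thmdang}, since it gives all possible positions of the branch points. Theorem \ref{thmforms} also determines the possible special fibers. The proof uses no semistable models and no patching. We put Witt vectors in a normal form in which good reduction can be read off from a differential form. The problem then breaks into $n$ separate equations for the Cartier operator.

One might hope that Theorem \ref{thmdang} itself holds for all cyclic $p$-groups. The criterion shows exactly when it does.

\begin{theorem}\label{thmtrees}
The statement ``a type with $r\ge2$ occurs if and only if it has a Hurwitz tree'' holds for $\Z/p^n$ precisely when $n=1$ or $p^n=4$. For $\Z/4$ every type occurs, and the special fiber can be any cover with the right conductors.
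\end{theorem}

A simple numerical test cannot be expected either. With $n=2$ and $r=3$, the occurrence of a type can encode the supersingularity of an elliptic curve (Proposition \ref{propss}). For each fixed $p$, deciding whether a type occurs is NP-hard (Proposition \ref{propnp}). On the other hand, the criterion gives a short proof of the local extension theorem of \cite{DanT}, in the stronger form that no new branch points are needed (Corollary \ref{cortower}).

Our last result concerns the moduli space $\mathcal{AS}_g$ of Artin-Schreier curves of genus $g$ \cite{PZ}. It also concerns the space $\mathcal{ASW}_{(\iota_1,\dots,\iota_n)}$ of \cite{DH}, where $\iota_i$ is the sum of the $i$-th conductors. For $p\ge5$, the space $\mathcal{AS}_g$ is disconnected when $(p-1)/2<g\le(p-1)(p-2)$ \cite[Theorem 1.3]{DanH}. For $p>5$ it is connected when $g\ge(p^3-2p^2+p-8)(p-1)/8$ \cite{DanC}, and the genera in between are left open in \cite{DanH}. The strata of $\mathcal{AS}_g$ are indexed by the partitions $\{h_1,\dots,h_r\}$ of $2g/(p-1)+2$ with no part congruent to $1$ modulo $p$. Call such a partition \emph{light} if $\sum_j(h_j-1)<p$, and \emph{heavy} otherwise.

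\begin{theorem}\label{thmconn}
Let $p$ be odd, and let $g$ be a multiple of $(p-1)/2$.
\begin{enumerate}
\item Each light stratum is a connected component of $\mathcal{AS}_g$. The heavy strata, if there are any, together form one more component.
\item For $p\ge5$, $\mathcal{AS}_g$ is connected if and only if $g\le(p-1)/2$ or $g>(p-1)(p-2)$.
\item $\mathcal{ASW}_{(\iota_1,\dots,\iota_n)}$ is connected if $\iota_i-p\iota_{i-1}\ge2p-1$ for $1\le i\le n$, where $\iota_0=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p\ge5$ the bound on $\iota_1$ in (3) is sharp, because the space is disconnected for $\iota_1=2p-2$ \cite{DH}. We do not claim that the bounds for $i\ge2$ are sharp.
\end{remark}

\subsection{Structure}
Section \ref{secASW} recalls Artin-Schreier-Witt theory. Section \ref{secdeg} introduces the normal form and proves Theorem \ref{thmmain}. In \S\ref{sectrees} we compare the criterion with Hurwitz trees and prove Theorem \ref{thmtrees}. The remaining applications, including Theorem \ref{thmconn}, are in \S\ref{secapp}.

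\section{Artin-Schreier-Witt covers}\label{secASW}

\subsection{Artin-Schreier-Witt theory}
Let $\kappa$ be an algebraically closed field of characteristic $p$. Let $F$ be the Frobenius of $W_n(\kappa(x))$, and put $\wp=F-1$. A vector $f=(f_1,\dots,f_n)$ defines a cover $\wp(y)=f$, or equivalently a character $\chi_f$. This identifies $W_n(\kappa(x))/\wp W_n(\kappa(x))$ with $H^1(\kappa(x),\Z/p^n)$. The $\Z/p^i$-quotient is given by $(f_1,\dots,f_i)$. We write $V_ie$ for the vector with $e$ in place $i$ and zeros elsewhere. Adding $\pm V_ie$ to $f$ leaves $f_1,\dots,f_{i-1}$ unchanged and replaces $f_i$ by $f_i\pm e$.

The Cartier operator is given by $\Ca\big(\sum_{l=0}^{p-1}g_l^px^l\,dx\big)=g_{p-1}\,dx$. Its kernel consists of the exact forms. It commutes with changes of coordinate, and it takes $p$-th roots of residues. Following Serre \cite{Ser}, put
\[
D_if=\sum_{l=1}^i f_l^{\,p^{i-l}-1}\,df_l\qquad(0\le i\le n).
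\]
The maps $D_i$ are additive, $D_iF=0$, and $\Ca D_i=D_{i-1}$.

A function is \emph{reduced} if it is a linear combination of terms $x^m$ and $(x-b)^{-m}$ with $m>0$ prime to $p$. A vector is reduced if its entries are.

\begin{lemma}\label{lemreduced}
The maps $f\mapsto\chi_f$ and $f\mapsto D_nf$ are bijections from the set of reduced vectors onto $H^1(\kappa(x),\Z/p^n)$ and onto $\ker\Ca^n$, respectively.

Let $f$ be reduced, and let $m_l\ge0$ be the pole order of $f_l$ at a point $b$. Then the $i$-th conductor of $\chi_f$ at $b$ and the pole order of $D_if$ at $b$ are equal. Both are $0$ if $m_1=\dots=m_i=0$, and both are $1+\max_{l\le i}p^{i-l}m_l$ otherwise.
\end{lemma}

\begin{proof}
The reduced functions form a complement to $\wp\kappa(x)$, and also to $\kappa(x)^p=\ker d$. Both bijections follow, one coordinate at a time. The formula for the conductor is \cite[Theorem 1]{Gar}. The terms of $D_if$ with $m_l>0$ have pole orders $p^{i-l}m_l+1$. These are distinct because $p\nmid m_l$, so they do not cancel.
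\end{proof}

Suppose a cover is connected and its $i$-th conductors add up to $\iota_i$. By the conductor-discriminant formula, its genus satisfies
\begin{equation}\label{eqgenus}
2g-2=-2p^n+\sum_{i=1}^n(p^i-p^{i-1})\iota_i .
\end{equation}

\subsection{Deformations}
Let $K$ be an algebraic closure of $k((t))$, with valuation $\nu$, valuation ring $\OO$ and maximal ideal $\mm$. We normalize by $\nu(t)=1$. Extend $\nu$ to the Gauss valuation of $K(x)$, and set $\nu(w\,dx)=\nu(w)$. A function or form is \emph{integral} if $\nu\ge0$ on it, and a vector is integral if its entries are. A bar denotes reduction. The operator $\Ca$ preserves integral forms and commutes with reduction.

\begin{definition}\label{deftype}
The \emph{exponents} of a row $(h_1,\dots,h_n)$ of non-negative integers are $a_i=ph_{i-1}-h_i$, where $h_0=0$. The row is \emph{admissible} if, for each $i$, we have $a_i\le p-1$, and $a_i\not\equiv-1\pmod p$ unless $a_i=p-1$. A \emph{type} is a matrix $H=(h_{j,i})$ with non-zero admissible rows, whose column sums form an admissible row $(h_1,\dots,h_n)$ with $h_1>0$. We write $a_{j,i}$ for the exponents of its $j$-th row.
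\end{definition}

By Lemma \ref{lemreduced}, the admissible rows are the possible sequences of conductors at a point.

Let $\phi$ be a connected $\Z/p^n$-cover of $\PP^1_k$. A \emph{deformation} of $\phi$ is a $\Z/p^n$-cover $Y\to\PP^1_R$, for some $R\subset\OO$, with $Y$ smooth over $R$ and with special fiber $\phi$. Suppose $\phi$ is a \emph{one-point cover}, meaning that it is branched only at $x=0$. Then the branch points $b_j$ of $Y_K$ lie in $\mm$. Applying \eqref{eqgenus} to each quotient shows that their conductors add up to those of $\phi$, so they form a type. A type \emph{occurs} if it arises in this way.

We use the following form of the different criterion \cite[I, 3.4]{GM}.

\begin{lemma}\label{lemgenus}
Let $f\in W_n(K(x))$ be integral, and suppose $\chi_{\bar f}$ has order $p^n$. Then the genus of $\chi_f$ is at least that of $\chi_{\bar f}$. If they are equal, $\chi_f$ is the geometric generic fiber of a deformation of $\chi_{\bar f}$.
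\end{lemma}

\begin{proof}
Choose $R$ so large that $f$ is defined over its fraction field, and the normalization $Y$ of $\PP^1_R$ in the extension $\wp(y)=f$ has smooth generic fiber. Over the generic point of $\PP^1_k$, the scheme $Y$ is the \'etale cover $\wp(y)=\bar f$. As $Y$ is normal, $Y_k$ has no embedded points, so it is integral. Its arithmetic genus is the genus of $\chi_f$, and its geometric genus is that of $\chi_{\bar f}$.
\end{proof}

\section{Degeneration of $\Z/p^n$-covers}\label{secdeg}

In this section we fix a type $H$, with column sums $h_i$, and distinct points $b_1,\dots,b_r\in\mm$.

\subsection{Bounded characters and forms}
A character in $H^1(K(x),\Z/p^n)$ is \emph{bounded} if it is unramified outside the $b_j$ and its $i$-th conductor at $b_j$ is at most $h_{j,i}$, for all $i,j$. A form $\omega\in\ker\Ca^n$ is \emph{bounded} if each $\Ca^{n-i}\omega$ has polar divisor at most $\sum_jh_{j,i}[b_j]$ on $\PP^1_K$. Put
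\[
m_{j,i}=\max(h_{j,i}-1,0),\qquad T_i=\prod_j(x-b_j)^{m_{j,i}},\qquad L_i=\{G/T_i: G\in K[x],\ \deg G<\deg T_i\}.
\]
Admissibility gives $m_{j,i}\ge pm_{j,i-1}$. The $i$-th coordinate of a sum or difference of Witt vectors is an isobaric polynomial of weight $p^{i-1}$, where the $l$-th coordinates have weight $p^{l-1}$. Hence $\GG=L_1\times\dots\times L_n$ is a subgroup of $W_n(K(x))$. We work in the larger group
\[
\GG^+=\GG+F\GG .
\]
The same weight argument, with $pm_{j,i}$ in place of $m_{j,i}$, shows that every $f\in\GG^+$ has entries
\begin{equation}\label{eqshape}
f_i=G_i/T_i^p,\qquad G_i\in K[x],\quad\deg G_i<p\deg T_i .
\end{equation}

\begin{lemma}\label{lembounded}
If $f\in\GG^+$, then $\chi_f$ and $D_nf$ are bounded. Every bounded character is $\chi_f$ for some $f\in\GG$, and every bounded form is $D_nf$ for some $f\in\GG$.
\end{lemma}

\begin{proof}
For reduced $f$, Lemma \ref{lemreduced} shows that boundedness of $\chi_f$ and boundedness of $D_nf$ are each equivalent to $f\in\GG$. This gives the second assertion.

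An element of $L_i$ can be made reduced by subtracting some $e^p-e$, and also by subtracting some $e^p$. In both cases we can take $e,e^p\in L_i$. So any vector in $\GG$ can be made reduced within $\GG$, either by subtracting terms $\wp V_ie$ or by subtracting terms $FV_ie$. This proves the first assertion for $\GG$. Finally, if $f=g+Fg'$ with $g,g'\in\GG$, then $\chi_f=\chi_{g+g'}$ and $D_nf=D_ng$.
\end{proof}

\subsection{Normal vectors}
The reduced vector of a cover with good reduction need not be integral. We therefore use a different normal form, which does not refer to partial fractions. Let $\pi$ be the projection of $K(x)=\bigoplus_{l=0}^{p-1}x^lK(x)^p$ onto $K(x)^p$. A vector $f$ is \emph{normal} if $\pi(f_i)=0$ for all $i$. Since $d$ is injective on $\ker\pi$, a normal vector is determined by $D_nf$.

\begin{proposition}\label{propnormal}
Every bounded character is $\chi_f$ for a normal $f\in\GG^+$. Every bounded form is $D_nf$ for a normal $f\in\GG^+$.
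\end{proposition}

\begin{proof}
Put $\sigma(g)=\pi(g)^{1/p}$. Since $\sigma(G/T_i^p)=\sigma(G)/T_i$, the map $\sigma$ sends every function of the shape \eqref{eqshape} into $L_i$. In particular it is a $p^{-1}$-linear endomorphism of the finite-dimensional space $L_i$. So $L_i$ is the direct sum of a subspace on which $\sigma$ is nilpotent and a subspace with a basis of fixed vectors. As $K$ is algebraically closed, $1-\sigma$ is surjective on both.

Start with the vector given by Lemma \ref{lembounded}, and treat $i=1,\dots,n$ in turn. For a character, choose $e\in L_i$ with $e-\sigma(e)=\sigma(f_i)$ and subtract $\wp V_ie$. The new $i$-th entry is $f_i-e^p+e$, which $\sigma$ kills. For a form, take $e=\sigma(f_i)$ and subtract $FV_ie$. In both cases we stay in $\GG^+$. The earlier entries do not change, and neither does the character (respectively the form).
\end{proof}

\begin{proposition}\label{propintegral}
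For a normal vector $f\in\GG^+$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f$ is integral;
\item $D_nf$ is integral;
\item $\chi_f$ is unramified at the Gauss valuation (with separable residue extension).
\end{enumerate}
If they hold, then $\bar f$ is reduced.
\end{proposition}

\begin{proof}
In \eqref{eqshape}, the polynomial $G_i$ involves only exponents prime to $p$, and $\overline{T}_i$ is a power of $x$. Hence $\nu(df_i)=\nu(G_i')=\nu(f_i)$. Moreover, every integral constant multiple of $f_i$ reduces to a reduced polynomial in $1/x$. This gives the last assertion.

Clearly (i) implies (ii) and (iii). Suppose (i) fails, and let $i$ be least with $\nu(f_i)<0$. Then $D_if-df_i$ is integral, so $D_if=\Ca^{n-i}D_nf$ is not. Thus (ii) fails.

In $W_i$ we have $(f_1,\dots,f_i)=(f_1,\dots,f_{i-1},0)+V_if_i$, and the first summand is integral. So (iii) would force $y^p-y=f_i$ to be unramified. Choose $c\in\mm$ with $\nu(c^pf_i)=0$. Then $z=cy$ satisfies $z^p-c^{p-1}z=c^pf_i$. Hence $\bar z^p$ is a non-zero reduced function, which is not a $p$-th power in $k(x)$. The residue extension is inseparable, and (iii) fails.
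\end{proof}

\subsection{Deformations and differential forms}
Let $\Lambda$ be the localization of $\OO[x]$ at the maximal ideal $(\mm,x)$. Its elements have no poles in $\mm$. Call a polynomial in $\OO[x]$ \emph{distinguished} if it is monic and reduces to a power of $x$. For such a polynomial $Q$ we have $\Lambda/Q\Lambda=\OO[x]/(Q)$, because the latter ring is local or zero. With $Q_i$ as in Theorem \ref{thmmain} and $Q_0=1$, put
\[
A_i=Q_{i-1}^p/Q_i=\prod_j(x-b_j)^{a_{j,i}} .
\]

\begin{definition}\label{defsolution}
A \emph{solution at level $i$} is a form $\eta_i=u_iA_i\,dx$, with $u_i\in\Lambda^\times$, such that $\Ca\eta_i=0$ if $i=1$, and $\Ca\eta_i=dx$ if $i\ge2$.
\end{definition}

This notion involves only the points $b_j$ and the $i$-th column of exponents. Forms over $k$ with $\Ca\eta=dx$ appear, under the names mixed and quasi-exact, in the study of degree $p$ covers in \cite{BT,Hip}.

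Let $\phi$ be a one-point cover with conductors $h_1,\dots,h_n$. Let $\omega_\phi$ be the image of its reduced vector under $D_n$. Write $\Ca^{n-i}\omega_\phi=w_{\phi,i}\,dx$ for $1\le i\le n$, put $w_{\phi,0}=1$, and set
\[
\eta_{\phi,i}=w_{\phi,i}\,w_{\phi,i-1}^{-p}\,dx .
\]
This form has order $ph_{i-1}-h_i$ at $0$. We have $\Ca\eta_{\phi,1}=0$, and $\Ca\eta_{\phi,i}=dx$ for $i\ge2$.

\begin{theorem}\label{thmforms}
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\phi$ has a deformation of type $H$ with branch points $b_1,\dots,b_r$;
\item $\omega_\phi$ is the reduction of an integral bounded form $\omega$;
\item for each $i$, the form $\eta_{\phi,i}$ is the reduction of a solution at level $i$.
\end{enumerate}
These conditions hold for some $\phi$ if and only if there is a solution at every level.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The generic fiber is bounded, so it is $\chi_f$ for a normal $f\in\GG^+$. It is unramified at the Gauss valuation. By Proposition \ref{propintegral}, $f$ is integral and $\bar f$ is the reduced vector of $\phi$. Take $\omega=D_nf$, which is bounded by Lemma \ref{lembounded}.

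(b)$\Rightarrow$(a). Write $\omega=D_nf$ with $f\in\GG^+$ normal. By Proposition \ref{propintegral}, $f$ is integral and $\bar f$ is reduced. Since $D_n\bar f=\omega_\phi$, we get $\chi_{\bar f}=\phi$. The character $\chi_f$ is bounded. By \eqref{eqgenus}, its genus is at most that of $\phi$, with equality only if its conductors are exactly the $h_{j,i}$. Lemma \ref{lemgenus} gives equality, and also the deformation.

(b)$\Rightarrow$(c). Write $\Ca^{n-i}\omega=w_i\,dx$ for $1\le i\le n$, and put $w_0=1$. Then $w_i=U_i/Q_i$ with $U_i\in\OO[x]$. The reduction of $w_i$ has a pole of order $h_i$ at $0$, so $U_i\in\Lambda^\times$. Take $\eta_i=w_iw_{i-1}^{-p}\,dx$.

Now let $\eta_1,\dots,\eta_n$ be arbitrary solutions. Define $w_0=1$ and $w_i\,dx=w_{i-1}^p\eta_i$. Then $w_iQ_i\in\Lambda^\times$ and $\Ca(w_1dx)=0$, and $\Ca(w_i\,dx)=w_{i-1}\,dx$ for $i\ge2$. Choose $U_i\in\OO[x]$ of degree less than $h_i$ with $U_i\equiv w_iQ_i\pmod{Q_i\Lambda}$. Then $\omega_i=U_i\,dx/Q_i$ is integral, and it is the sum of the principal parts of $w_i\,dx$ at the $b_j$.

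The operator $\Ca$ commutes with taking principal parts. So $\Ca\omega_1=0$, and $\Ca\omega_i=\omega_{i-1}$ for $i\ge2$. In particular $\omega_i$ has no residues. It has at most a simple pole at $\infty$, so it is regular there. Thus $\omega_n$ is bounded.

The reduction $\bar\omega_i$ is the principal part of $\bar w_i\,dx$ at $0$, and it has a pole of order exactly $h_i$. By Lemma \ref{lemreduced}, $\bar\omega_n=\omega_{\phi'}$ for a one-point cover $\phi'$ with conductors $h_i$. So (b) holds for $\phi'$, which proves the last assertion. If $\bar\eta_i=\eta_{\phi,i}$ for all $i$, then $\bar w_i=w_{\phi,i}$ and $\phi'=\phi$. This proves (c)$\Rightarrow$(b).
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
By Theorem \ref{thmforms}, we must show that \eqref{eqideals} holds if and only if there is a solution at level $i$.

Since $\OO$ is perfect, the ring $\Lambda^p$ is the localization of $\OO[x^p]$ at $(\mm,x^p)$. Each $u\in\Lambda$ is uniquely $\sum_{l=0}^{p-1}v_lx^l$ with $v_l\in\Lambda^p$, and $u$ is a unit if and only if $v_0$ is. As $A_i=Q_i^{p-1}(Q_{i-1}/Q_i)^p$, we have
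\[
\Ca(uA_i\,dx)=\frac{Q_{i-1}}{Q_i}\Big(\sum_{l=0}^{p-1}v_l\,q_{i,p-1-l}\Big)^{1/p}dx .
\]
So there is a solution if and only if $s_i$ is a unit multiple of $q_{i,p-1}$ in $\Lambda^p/(q_{i,0},\dots,q_{i,p-2})$. In a local ring, two elements differ by a unit exactly when they generate the same ideal. Hence the condition is that \eqref{eqideals} holds in $\Lambda^p$.

It remains to descend to $R[x^p]$. The polynomial $q_{i,l}$ with $l\equiv-h_i\pmod p$ is distinguished, and $l\ne p-1$ if $i=1$. For $i\ge2$, the polynomial $s_i$ is distinguished. Thus the two ideals contain a common distinguished polynomial $T\in R[x^p]$. The ring $\Lambda^p/(T)=\OO[x^p]/(T)$ is faithfully flat over $R[x^p]/(T)$, and the theorem follows. \qed

\begin{example}
Let $p=2$, and place the rows $(2,3)$, $(2,3)$, $(0,2)$ at the points $0,b,c$. The condition for $i=1$ is empty. For $i=2$, after removing the common factor $Q_1(x-c)^2$, it reads $(x^2,b)=(x^2,c^2)$. So the deformation exists if and only if $\nu(b)=2\nu(c)$.
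\end{example}

\section{Hurwitz trees of Artin-Schreier-Witt covers}\label{sectrees}

\subsection{Hurwitz trees}
We follow \cite[\S4]{DanH} and \cite[\S4]{DanT}, with two changes of presentation. We do not divide depths and thicknesses by $p$. We also record all quotients of the cover on one tree, and so allow non-positive depths on discs where a quotient has no branch point. Condition (T3) below is the relation between consecutive quotients found in \cite{Wew} and \cite{DanT}.

Let $(C;x_0,\dots,x_r)$ be a stable marked curve of genus $0$ over $k$. To its dual graph add a root $v_0$, joined to the component containing $x_0$. On each component $C_v$ choose a coordinate $X$ whose pole is the special point leading to the root. Let $J_v$ be the set of $j\ge1$ such that $x_j$ lies on $C_v$ or beyond it. For $j\in J_v$, let $\beta_{v,j}\in k$ be the special point of $C_v$ leading to $x_j$.

\begin{definition}
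A \emph{Hurwitz tree of type $H$} consists of such a curve, a rational thickness $\epsilon_e>0$ for each edge, rational depths $\delta_{v,i}$, and forms $\omega_{v,i}$ on $C_v$ for $v\neq v_0$, where $1\le i\le n$. We require $\delta_{v_0,i}=0$, and the following for $v\ne v_0$.
\begin{enumerate}[label=(T\arabic*)]
\item $\omega_{v,i}$ is a non-zero constant multiple of $dX/\prod_{j\in J_v}(X-\beta_{v,j})^{h_{j,i}}$.
\item If $e$ joins $v$ to its predecessor $v'$, then $\delta_{v,i}=\delta_{v',i}+\epsilon_e\big(\sum_{j\in J_v}h_{j,i}-1\big)$.
\item $\omega_{v,1}$ is exact. For $i\ge2$ we have $\delta_{v,i}\ge p\delta_{v,i-1}$. If equality holds, then $\Ca\omega_{v,i}=\omega_{v,i-1}$. Otherwise $\omega_{v,i}$ is exact.
\end{enumerate}
\end{definition}

Fix compatible rational powers of $t$. Take distinct points $b_j\in\mm$ and any forms $\omega_i\in\Lambda^\times dx/Q_i$. For each pair of the $b_j$, consider the smallest closed disc containing it. These discs are the vertices $v\ne v_0$ of a tree as above. On each of them choose a coordinate by $x=b+cX$, and write
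\[
\omega_i=t^{-\delta_{v,i}}(\omega_{v,i}+\text{terms of positive valuation}).
\]
Let $\epsilon_e$ be the increase of $\nu(c)$ along $e$, with $\nu(c)=0$ at the root. A unit of $\Lambda$ reduces to a constant on each disc, so (T1) and (T2) hold.

If $\Ca\omega_1=0$ and $\Ca\omega_i=\omega_{i-1}$ for $i\ge2$, then comparing leading terms gives (T3). So Theorem \ref{thmforms} recovers the fact that a type which occurs has a Hurwitz tree.

For the choice $\omega_i=dx/Q_i$, we have $\omega_i=(c/Q_{i-1})^p\,c^{1-p}A_i\,dX$. Hence (T3) holds at $v$ for a given $i\ge2$ provided that the leading term $t^{-\gamma}\eta$ of $c^{1-p}A_i\,dX$ satisfies
\begin{equation}\label{eqT3}
\gamma>0\text{ and }\Ca\eta=0,\qquad\text{or}\qquad\gamma=0\text{ and }\Ca\eta=dX .
\end{equation}

\subsection{A residue obstruction}
A solution $u_iA_i\,dx$ has no residues, because its image under $\Ca$ has none. If $a_{1,i}=-2$, the vanishing of the residue at $b_1$ says that
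\begin{equation}\label{eqres}
\sum_{j\ne1}\frac{a_{j,i}}{b_1-b_j}=-\frac{u_i'(b_1)}{u_i(b_1)}\in\OO .
\end{equation}

\begin{lemma}\label{lemres}
Suppose that $a_{1,i}=a_{1,i'}=-2$, and that $a_{j,i}\not\equiv a_{j,i'}\pmod p$ for exactly one $j$. Then $H$ does not occur.
\end{lemma}

\begin{proof}
Subtracting the two relations \eqref{eqres} would give $1/(b_1-b_j)\in\OO$, whereas $b_1-b_j\in\mm$.
\end{proof}

\begin{example}
For $n=1$ all one-point covers with the same conductor admit the same types \cite[\S2]{DanH}. This fails for $n=2$. Let $p$ be odd, and take the columns of exponents $(-2,1-p,1-p)$ and $(-2,1,1)$. At the points $0,t,-t$ we have $A_2=1-t^2x^{-2}$ and $A_1=A_2/(x^2-t^2)^p$. Then $A_1\,dx$ and $(1+x^{p-1})A_2\,dx$ are solutions, so the type occurs.

Now take $\phi$ with $\omega_\phi=x^{-2p^2}(1+x+x^{p-1})\,dx$. A deformation of $\phi$ of this type would have $\bar u_1=1$ and $\bar u_2=1+x+x^{p-1}$. But \eqref{eqres} forces $u_1'/u_1$ and $u_2'/u_2$ to agree at $b_1$. So this $\phi$ has no such deformation.
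\end{example}

\subsection{Proof of Theorem \ref{thmtrees}}
The case $n=1$ is Theorem \ref{thmdang}.

\subsubsection*{The group $\Z/4$}
Let $H$ be any type, and let $\phi$ be a one-point cover whose conductors are its column sums. Each $a_{j,2}$ is $1$, or is even and at most $0$. Let $m$ be the number of $j$ with $a_{j,2}=1$. Choose distinct $b_j\in\mm$ for the $j$ with $a_{j,2}<0$. Let $B=\prod(x-b_j)^{-a_{j,2}/2}$, the product being over those $j$, and let $d=\deg B$.

We can write $\eta_{\phi,2}=(x+g^2)\,dx$ with $g\in k(x)$. This form has order $m-2d$ at $0$, so $x^dg$ is regular at $0$. Choose $c\in\mm$ such that $S=x^dg+c$ vanishes at no root of $B$, and put $P=xB^2+S^2\in\Lambda$. The reduction of $P$ has order $m$ at $0$. Hence $P$ is a unit times a distinguished polynomial of degree $m$. Its $m$ roots in $\mm$ are not roots of $B$, and they are simple because $P'=B^2$.

Take these roots as the $b_j$ with $a_{j,2}=1$, and choose the remaining $b_j$ distinct from all the others. Then $P\,dx/B^2=(x+(S/B)^2)\,dx$ is a solution at level $2$ lifting $\eta_{\phi,2}$. At level $1$, both $A_1$ and $u_1=x^{h_1}w_{\phi,1}$ are squares, so $u_1A_1\,dx$ is a solution lifting $\eta_{\phi,1}$. By Theorem \ref{thmforms}, $\phi$ has a deformation of type $H$. In particular $H$ has a Hurwitz tree.

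\subsubsection*{The group $\Z/p^2$ for odd $p$}
Consider
\[
H=\begin{bmatrix}2&2p+2\\ p-1&p^2-p-1\\ p-1&p^2-p-1\\ p&p^2-1\end{bmatrix},
\qquad
(a_{j,i})=\begin{bmatrix}-2&-2\\1-p&1\\1-p&1\\-p&1\end{bmatrix}.
\]
This is a type, and it does not occur by Lemma \ref{lemres}.

Take the points $0,t^2,-t^2,t$ and the forms $dx/Q_i$. There are two discs, $x=tX$ and $x=t^2X$. Up to sign, the forms $\omega_{v,1}$ are
\[
\frac{dX}{X^{2p}(X-1)^p}\qquad\text{and}\qquad\frac{(1-X^{-2})\,dX}{(X^2-1)^p},
\]
and both are exact. We have $A_2=(x^2-t^4)(x-t)/x^2$. The leading terms of $c^{1-p}A_2\,dX$ are $t^{2-p}(X-1)\,dX$ and $-t^{3-2p}(1-X^{-2})\,dX$. Both satisfy \eqref{eqT3}, so $H$ has a Hurwitz tree.

\subsubsection*{The group $\Z/8$}
Take six rows, with columns of exponents
\[
(-2,-2,-2,-2,-2,-2),\qquad(-2,1,1,1,0,0),\qquad(-2,1,1,1,1,-2).
\]
The column sums are $-12$, $1$ and $0$, so this is a type. It does not occur, by Lemma \ref{lemres} applied to levels $2$ and $3$.

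Let $b_1=0$, let $b_2,b_3,b_4$ be the cube roots of $t^9$, and let $b_5=t^2$ and $b_6=t$. The form $dx/Q_1$ is exact, and
\[
A_2=\frac{x^3+t^9}{x^2},\qquad A_3=A_2\,\frac{x+t^2}{(x+t)^2}.
\]
On the three discs $x=cX$ the leading terms are as follows.
\[
\begin{array}{c|ccc}
c&t&t^2&t^3\\\hline
c^{-1}A_2&X&X&X+X^{-2}\\
c^{-1}A_3&t^{-1}X^2/(X+1)^2&X+X^2&X+X^{-2}
\end{array}
\]
All six satisfy \eqref{eqT3}, so the type has a Hurwitz tree.

\subsubsection*{Larger groups}
Append columns of exponents equal to zero. Then $A_i=1$ for the new levels, so \eqref{eqT3} holds there. Lemma \ref{lemres} still applies. \qed

\section{Applications}\label{secapp}

\subsection{Towers and tame actions}
The next corollary strengthens the local form of the main theorem of \cite{DanT}, which gives an extension but allows new branch points.

\begin{corollary}\label{cortower}
Let $\phi$ be a one-point $\Z/p^n$-cover with $n\ge2$. Let $\psi'$ be a deformation of its $\Z/p^{n-1}$-quotient, with branch points $b_1,\dots,b_r$. After a finite extension of $R$, the cover $\psi'$ is the quotient of a deformation of $\phi$ that has the same branch points and satisfies $h_{j,n}=ph_{j,n-1}$ for all $j\ge2$.
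\end{corollary}

\begin{proof}
Represent $\psi'$ by a normal vector $f'$ as in the proof of Theorem \ref{thmforms}. Let $\eta_1,\dots,\eta_{n-1}$ be the resulting solutions. Append the column of exponents $(a,0,\dots,0)$, where $a=ph_{n-1}-h_n$. This gives a type. Write $\eta_{\phi,n}=x^au(x)\,dx$ with $u\in k(x)$. Then $\eta_n=(x-b_1)^au(x-b_1)\,dx$ is a solution at level $n$ lifting $\eta_{\phi,n}$.

The proof of Theorem \ref{thmforms} turns $\eta_1,\dots,\eta_n$ into a deformation of $\phi$. It is given by a normal vector $f$ with $D_{n-1}f=D_{n-1}f'$. Hence $f$ extends $f'$.
\end{proof}

The criterion also covers the groups $\Z/p^n\rtimes\Z/m$. Let $\tau(x)=\zeta x$, where $\zeta\in k^\times$ has order $m$. For $\alpha\in\mathbb{F}_p^\times$, let $[\alpha]\in(\Z/p^n)^\times$ be its Teichm\"uller lift. A connected $\Z/p^n$-cover $\chi$ is Galois over $\PP^1/\langle\tau\rangle$ exactly when $\tau^*\chi=[\alpha]\chi$ for some $\alpha$.

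\begin{corollary}
Suppose that $\tau^*\phi=[\alpha]\phi$ and that $\tau$ preserves the divisor of each $Q_i$. If the conditions of Theorem \ref{thmforms} hold, then the deformation $\psi$ can be chosen with $\tau^*\psi=[\alpha]\psi$.
\end{corollary}

\begin{proof}
Multiplication by $[\alpha]$ multiplies each Witt coordinate, and also $D_nf$, by $\alpha$. Both $[\alpha]$ and $\tau^*$ preserve reduced vectors and normal vectors. Hence $\tau^*\omega_\phi=\alpha\omega_\phi$. Replace the form $\omega$ in (b) by $m^{-1}\sum_{s=0}^{m-1}\alpha^{-s}(\tau^s)^*\omega$. This is again an integral bounded lift of $\omega_\phi$. Its normal vector $f$ is unique, so $\tau^*f=[\alpha]f$.
\end{proof}

\subsection{Arithmetic and complexity of types}

\begin{proposition}\label{propss}
Let $p$ be odd and $2\le\lambda\le p-1$. Let $H$ be the $3\times2$ type with first column $(p+1-\lambda,\lambda,p-1)$ and with $h_{j,2}=ph_{j,1}+(p+1)/2$. Then $H$ occurs if and only if the curve $y^2=x(x-1)(x-\lambda)$ over $\mathbb{F}_p$ is supersingular.
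\end{proposition}

\begin{proof}
Up to $p$-th powers, $A_1$ and $A_2$ are
\[
(x-b_1)^{\lambda-1}(x-b_2)^{p-\lambda}(x-b_3)\qquad\text{and}\qquad\prod_j(x-b_j)^{(p-1)/2}.
\]
Both have degree less than $2p-1$, so exactness means that the coefficient of $x^{p-1}$ vanishes. For $A_1$ this says $b_3-b_1=\lambda(b_2-b_1)$. For $A_2$ and distinct $b_j$, it says that $y^2=\prod(x-b_j)$ is supersingular \cite[V.4.1]{Sil}.

If the given curve is supersingular, take the points $0,t,\lambda t$. Then $A_1\,dx$ and $(A_2+x^{p-1})\,dx$ are solutions.

Conversely, suppose $H$ occurs, and let $v$ be the vertex next to the root of its tree. Since $h_2>ph_1$, condition (T2) gives $\delta_{v,2}>p\delta_{v,1}$. So both forms at $v$ are exact. The points $\beta_{v,j}$ are not all equal. By the first exactness condition they are $0,1,\lambda$ up to an affine map, and the second condition gives supersingularity.
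\end{proof}

\begin{proposition}\label{propnp}
For each fixed $p$, it is NP-hard to decide whether a type occurs. Here $r$ and $n$ vary, and the entries are written in binary.
\end{proposition}

\begin{proof}
Let all first conductors equal $p$, so that level $1$ always has a solution. For branch points $z,z'$ put $d(z,z')=\nu(z-z')$.

Consider a later column with exponent $p-1$ at $z$, exponent $1$ at $z'$, exponents $-pk_l<0$ at one or more other points $y_l$, and zeros elsewhere. Such a column satisfies Definition \ref{deftype}. Translate so that $z=0$, and put $B=\prod(x-y_l)^{k_l}$. Write a unit as $u=\sum v_lx^l$ with $v_l\in\Lambda^p$. It gives a solution at this level exactly when
\[
v_{p-1}x^p-z'v_0=B^p .
\]
Setting $x=0$ gives $\nu(z')=p\nu(B(0))$. Conversely, if this holds, we can take $v_0=-B(0)^p/z'$ and $v_{p-1}=(B^p-B(0)^p)/x^p$. So the column imposes exactly the condition $d(z,z')=p\sum k_ld(z,y_l)$. With two columns and one auxiliary point $z'$, we can therefore impose any equation
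\[
\sum_l k_l\,d(z,y_l)=\sum_l k'_l\,d(z,y'_l)
\]
between non-empty sums with positive integer coefficients.

Let $m_1,\dots,m_s$ and $M$ be positive integers. Take points $o,q,w,z_1,\dots,z_s$ and impose
\begin{gather*}
d(o,q)=2d(o,w),\qquad d(z_l,o)+d(z_l,q)=5d(z_l,w)\quad(1\le l\le s),\\
\sum_l m_l\,d(o,z_l)=\Big(M+2\sum_lm_l\Big)d(o,w).
\end{gather*}
The resulting type can be computed in polynomial time.

Suppose the equations hold, and let $\rho=d(o,w)$, so that $d(q,w)=\rho$. If $d(z_l,w)\ne\rho$, then $d(z_l,o)=d(z_l,q)\le d(z_l,w)$, contrary to the second equation. Hence $d(z_l,o)+d(z_l,q)=5\rho$. The larger term exceeds $d(o,q)=2\rho$, so the smaller one equals $2\rho$. Thus $d(o,z_l)\in\{2\rho,3\rho\}$, and the last equation says that a subset of the $m_l$ has sum $M$.

Conversely, given such a subset, take $o=0$, $w=t$ and $q=t^2$. Choose distinct $\beta_l\in k^\times$. Put $z_l=\beta_lt^3$ for $l$ in the subset, and $z_l=t^2+\beta_lt^3$ otherwise. Place the auxiliary points at the required distances, avoiding all other points. We have reduced the subset sum problem, which is NP-complete \cite{Kar}, to the occurrence of a type.
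\end{proof}

\subsection{Connectedness of the moduli spaces}
From now on $p$ is odd. Let $\Omega_{\iota}$ be the set of multi-sets of non-zero admissible rows with sum $\iota=(\iota_1,\dots,\iota_n)$, where $\iota_1>0$. The space $\mathcal{ASW}_\iota$ is the union of the strata $\Gamma_E$, for $E\in\Omega_\iota$, which consist of the covers with conductors $E$. Each $\Gamma_E$ is irreducible, being parametrized by the branch points and the coefficients of a reduced vector \cite{PZ,DH}. For $n=1$ the space is $\mathcal{AS}_g$, with $\iota_1=2g/(p-1)+2$.

We say that $S\subseteq E$ \emph{merges} if, after deleting its zero columns, it is a type that occurs. Let $\sim$ be the equivalence relation on $\Omega_\iota$ generated by replacing such an $S$ with its sum.

\begin{lemma}\label{lemequiv}
If $E\sim E'$, then $\Gamma_E$ and $\Gamma_{E'}$ lie in the same connected component.
\end{lemma}

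\begin{proof}
Suppose $E'$ is obtained by merging $S$. Let $f$ be the integral normal vector of a deformation of type $S$, with zeros placed in front to give it length $n$. Choose a reduced $g\in W_n(k(x))$ with poles in $k^\times$ and conductors $E\setminus S$. Then $f+g$ has conductors $E$, and its reduction has conductors $E'$. By \eqref{eqgenus} and Lemma \ref{lemgenus}, $\Gamma_{E'}$ meets the closure of $\Gamma_E$.
\end{proof}

Let $n=1$. If $dx/\prod(x-\beta_j)^{h_j}$ is exact for some distinct $\beta_j\in k$, then $\{h_1,\dots,h_r\}$ merges. Indeed, the order of the form at $\infty$ shows that $\sum h_j\not\equiv1\pmod p$, and $A_1\,dx$ is a solution for $b_j=t\beta_j$. For instance, $\{p,h\}$ merges for every $h\not\equiv1\pmod p$.

Part (1) of the next lemma is a version of Petrov's bound in \cite[\S6.1]{DanH}. The power sums in part (2) are borrowed from the construction of logarithmic forms in \cite{Hen}.

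\begin{lemma}\label{lemheavy}
Let $S=\{h_1,\dots,h_r\}$ with $r\ge2$ and $2\le h_j\le p$.
\begin{enumerate}
\item If $S$ is light, it does not merge.
\item If $S$ is heavy and all its proper sub-multi-sets are light, it merges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $d=\sum(h_j-1)<p$, and suppose $S$ merges. By Lemma \ref{lembounded}, the form $\omega$ of Theorem \ref{thmforms}(b) is the differential of some $G/T_1$ with $\deg G<\deg T_1=d$. Scale this function to have valuation zero. Its reduction is a non-zero combination of $x^{-1},\dots,x^{-d}$, so its differential is non-zero and proportional to $\bar\omega$. Thus $\bar\omega$ has pole order at most $d+1$. But this order is $d+r$, a contradiction.

(2) Write $\sum(h_j-1)=p+\delta$. By minimality, $0\le\delta<h_j-1$ for all $j$. Let $s=r+\delta$. Put $c_j=h_j-1$ for $j\le r$, and $c_j=-1$ for $r<j\le s$. The $c_j$ add up to $p$.

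We claim that no non-empty proper subset of the $c_j$ has sum divisible by $p$. A subset with no positive term has sum in $[-\delta,-1]$. By taking complements, this also deals with subsets containing all the positive terms. In the remaining case, the subset and its complement both have positive sum, so that sum lies strictly between $0$ and $p$.

The $s-1$ homogeneous equations
\[
\beta_1=0,\qquad\sum_jc_j\beta_j^e=0\quad(1\le e\le s-2)
\]
have a non-zero solution in $k^s$. The $\beta_j$ are not all equal, so $\Theta=\sum c_j/(x-\beta_j)$ is non-zero by the claim. It vanishes to order at least $s$ at $\infty$, so it has at least $s$ poles. Hence the $\beta_j$ are distinct, and $\Theta$ is a constant multiple of $1/\prod(x-\beta_j)$. Therefore the differential of $\prod_{j\le s}(x-\beta_j)^{-c_j}$ is a non-zero constant multiple of $dx/\prod_{j\le r}(x-\beta_j)^{h_j}$.
\end{proof}

\begin{proposition}\label{propheavy}
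All heavy partitions of an integer $N$ are equivalent. In particular, if $N\ge2p-1$, then all elements of $\Omega_N$ are equivalent.
\end{proposition}

\begin{proof}
Splitting off parts equal to $p$, we may assume that all parts are at most $p$. The partition stays heavy. Merge a minimal heavy sub-multi-set and split again. Now some part equals $p$.

Let $h\le h'$ be two parts smaller than $p$. We use merges of two or three parts, which appear already in \cite{DanC}. By Lemma \ref{lemheavy}(2), we have $\{p,h'\}\sim\{p+h'\}\sim\{p-1,h'+1\}$. If $h\ge3$, then likewise $\{p-1,h\}\sim\{p,h-1\}$, so
\[
\{p,h,h'\}\sim\{p,h-1,h'+1\}.
\]
Suppose instead that $h=2$ and $h'\le p-2$. The differential of $x^{-1}(x-1)^{-h'}$ is a non-zero constant multiple of $(x-\lambda)\,dx/\big(x^2(x-1)^{h'+1}\big)$, where $\lambda=1/(h'+1)\ne0,1$. Dividing by $(x-\lambda)^p$ shows that $\{p-1,2,h'+1\}$ merges. Hence
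\[
\{p,2,h'\}\sim\{p,h'+2\}.
\]
For $p=3$ we also use $\{2,2,2\}\sim\{6\}\sim\{3,3\}$.

Each of these moves increases the sum of the squares of the parts, so the process stops. At that point the parts smaller than $p$ form $\emptyset$, a single part, or $\{2,p-1\}$. The residue of $N$ modulo $p$ determines this multi-set, which proves the first assertion.

Finally, $\sum(h_j-1)\ge N/2$ for every partition. So all partitions are heavy when $N\ge2p-1$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmconn}}
(1) By \cite[\S3]{DanC}, recalled in \cite[\S\S2.3--2.4]{DanH}, a stratum $\Gamma_{E'}$ meets the closure of $\Gamma_E$ only if $E'$ is obtained by merging disjoint sub-multi-sets of $E$. If $E'$ is light, then so is its refinement $E$. If $E$ is light, then $E'=E$ by Lemma \ref{lemheavy}(1). So each light stratum is open and closed. The heavy strata lie in one component by Proposition \ref{propheavy} and Lemma \ref{lemequiv}.

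(2) Let $N=2g/(p-1)+2$. For $N\le3$ there is one stratum, and for $N\ge2p-1$ all strata are heavy. For $4\le N\le2p-2$, the partition into twos and at most one three is light. Adding two of its parts gives a second stratum, because $p\ge5$.

(3) We show by induction on $n$ that all elements of $\Omega_\iota$ are equivalent. The case $n=1$ is Proposition \ref{propheavy}. Put $\varepsilon_i=\iota_i-p\iota_{i-1}$. Call a row \emph{new} if only its last entry is non-zero, and \emph{old} otherwise. An element of $\Omega_\iota$ consists of some $E\in\Omega_{(\iota_1,\dots,\iota_{n-1})}$, a last exponent $a_\rho$ for each $\rho\in E$, and a partition of $\varepsilon_n+\sum a_\rho$ that gives the new rows.

\emph{Step 1.} An old row with last exponent $a\ne p-1$ merges with a new row of conductor $h$ if $p\mid h$, or if $a\ge0$ and $h=a+2$. To see this, place the rows at $0$ and $t$. Then $A_n=x^a(x-t)^{-h}$, and $A_n\,dx$ is exact in both cases. So $(A_n+x^{p-1})\,dx$ is a solution at the last level. A constant deformation supplies solutions at the other levels.

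By splitting off new rows with $p\mid h$, we can therefore make all $a_\rho$ lie in $[0,p-1]$. The new conductors then add up to at least $2p-1$. By Proposition \ref{propheavy}, the equivalence class does not depend on their partition. We denote this class by $[E,a]$.

\emph{Step 2.} The class $[E,a]$ does not change when an entry $a_\rho\in[0,p-2]$ is replaced by another number in $[0,p-2]$. Indeed, choose the new rows so that one has conductor $a_\rho+2$, and merge it with $\rho$. The merged row has last exponent $-2$. The other new conductors add up to $\varepsilon_n-2+\sum_{\rho'\ne\rho}a_{\rho'}\ge3$. Neither number depends on $a_\rho$.

\emph{Step 3.} Suppose $E'$ is obtained from $E$ by merging $S$, with branch points $b_\rho$. Write $\sum_{\rho\in S}a_\rho=ps+e$ with $0\le e\le p-1$. Let $a'$ equal $e$ on the merged row and agree with $a$ elsewhere. We claim that $[E,a]=[E',a']$.

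Put $P=\prod_{\rho\in S}(x-b_\rho)^{a_\rho}$. Let $u=1$ if $e=p-1$, and $u=1+x^{p-1-e}$ otherwise. Then $\Ca(uP\,dx)=B\,dx$ with $B$ distinguished of degree $s$. Hence
\[
\Ca(uP\,dx/B^p)=dx .
\]
Give each $\rho\in S$ the last exponent $a_\rho-p\ord_{b_\rho}B$. These rows are admissible, because $B(b_\rho)\ne0$ when $a_\rho=p-1$. At each other root $c$ of $B$, put a new row of conductor $p\ord_cB$. The displayed equation gives a solution at the last level, so all these rows merge. Their sum has last exponent $e$.

Complete them to an element of $\Omega_\iota$, using the rows of $E\setminus S$ and any partition of $\varepsilon_n+\sum a'_\rho$. This element lies in $[E,a]$ by Step 1, and in $[E',a']$ after the merge. The claim follows.

\emph{Step 4.} The map $a\mapsto a'$ of Step 3 is onto. By the induction hypothesis, every class is therefore of the form $[E_0,a]$, for any one $E_0$ that we choose.

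For each $i<n$ choose an element of $\Omega_{\varepsilon_i}$, and let the one for $i=1$ contain $p$. For each part $h$ of the $i$-th partition, let $E_0$ have the row with exponent $-h$ at level $i$ and zero at the other levels. Let $\rho_0$ be the row coming from the chosen part $p$. There is at least one other row, since $\varepsilon_1>p$.

The row $\rho_0$ merges with any other row of $E_0$. Indeed, for these two rows each $A_i\,dx$ is exact and each $1/A_i$ is a polynomial. So $A_1\,dx$ and the forms $(A_i+x^{p-1})\,dx$ for $i\ge2$ are solutions.

By Step 3, the class $[E_0,a]$ depends only on $\sum a_\rho$ modulo $p$. Every residue is attained with all $a_\rho\le p-2$, because $E_0$ has at least two rows and $p\ge3$. By Step 2, all the classes coincide. Lemma \ref{lemequiv} finishes the proof. \qed

\end{document}
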